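# Maltsev Constraints by Memoized Backtracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagerkvist recently proved that a Maltsev constraint satisfaction instance $\mathcal I$ with $n$ variables over a $d$-element domain can be solved in time $O(d^5n^2\|\mathcal I\|)$. We give a short, self-contained proof of the stronger bound $O(d^2n^2\|\mathcal I\|)$. The algorithm is an exhaustive backtracking search with a cache. The Maltsev operation is used only to adapt a cached answer to a new query, and the running time follows by counting cache keys. The proof needs neither compact representations nor a lemma on generating sets.

## 1. Introduction

Let $D$ be a set with $d\ge2$ elements. An operation $\varphi\colon D^3\to D$ is *Maltsev* if
$$\varphi(u,v,v)=\varphi(v,v,u)=u\qquad\text{for all }u,v\in D.$$
We apply $\varphi$ to tuples coordinatewise. A relation $S\subseteq D^k$ is *closed* if $\varphi(x,y,z)\in S$ for all $x,y,z\in S$.

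A *constraint* on $n$ variables is a pair $(Q,S)$. Here $Q=(q_1,\dots,q_k)\in[n]^k$ is its *scope*, $k\ge1$, and $S\subseteq D^k$ is given as a list of tuples. A tuple $x\in D^n$ *satisfies* the constraint if $x[Q]:=(x_{q_1},\dots,x_{q_k})$ lies in $S$. An instance $\mathcal I$ of $\mathrm{CSP}(\mathrm{Inv}(\varphi))$ is a list of constraints with closed relations, and a *solution* is a tuple satisfying all of them. Arities are unbounded, and scopes may repeat variables.

The size $\|\mathcal I\|$ is the total number of entries in the scopes and listed tuples. We may assume that every variable occurs in a scope, so $n\le\|\mathcal I\|$. As in [8], array accesses and evaluations of $\varphi$ on $D$ take constant time.

**Theorem 1.** *Let $\varphi$ be a Maltsev operation on $D$. There is a deterministic algorithm that, given an $n$-variable instance $\mathcal I$ of $\mathrm{CSP}(\mathrm{Inv}(\varphi))$, finds a solution or reports that none exists in time $O(d^2n^2\|\mathcal I\|)$. The implied constant is absolute.*

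For $m$ constraints from a fixed finite language, the bound is $O(mn^2)$.

### Previous results

Bulatov [3] proved that Maltsev constraints are solvable in polynomial time. Bulatov and Dalmau [4, 5] gave the much simpler algorithm that is now standard; see [1, 2] for expositions. For a fixed finite language, Dalmau's analysis gives time $O(mn^8)$, which Dyer and Richerby [7] improved to $O(mn^4)$. The best previous bound we know is Lagerkvist's $O(d^5n^2\|\mathcal I\|)$ [8, Theorem 4.7]. A preprint of Delic and Syed [6] takes a structural approach with a different goal, membership in the class DET.

The proofs in [4, 5, 7, 8] share one plan. They define a *compact representation* of a closed relation and prove that it generates the relation. They then show how to rebuild a complete representation after each new constraint. In [8], rebuilding takes two rounds of breadth-first searches on projections. The results are lifted to full tuples, and precomputed transition tables are used to reach the time bound.

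### What is new

We replace this plan by a recursion that is correct for *every* constraint satisfaction problem, because it tries all values. We then memoize it. The only algebra needed is Lemma 2, which says that one stored answer settles every later query with the same key.

Thus there is no representation to rebuild, no generation lemma, and no closure computation. The dependence on the domain also improves from $d^5$ to $d^2$, so Theorem 1 implies the main theorem of [8].

Several ingredients are inherited. Adding constraints one at a time, and each one column by column, is due to Bulatov and Dalmau. The calculation in Lemma 2 is the classical rectangularity argument, which they also use. Taking $x\mapsto\varphi(x,a,b)$ as the basic step, and telling tuples apart only by a short projection, follows Lagerkvist.

Section 2 contains the whole proof. The appendix, which Theorem 1 does not need, recovers the compact representation that the earlier algorithms produce as a by-product.

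## 2. Proof of Theorem 1

### 2.1 Reusing an answer

Fix a closed relation $R\subseteq D^n$, an integer $0\le h\le n$, and a constraint $(Q,S)$. An *answer for* $x\in R$ is a tuple of $R$ that begins with $(x_1,\dots,x_h)$ and satisfies $(Q,S)$.

**Lemma 2.** *Let $a,x\in R$ with $a[Q]=x[Q]$. If $b$ is an answer for $a$, then $\varphi(x,a,b)$ is an answer for $x$. If $a$ has no answer, then neither does $x$.*

*Proof.* The tuple $y=\varphi(x,a,b)$ lies in $R$. On the first $h$ coordinates $a$ agrees with $b$, so $y$ agrees with $x$ there. On $Q$ the tuple $x$ agrees with $a$, so $y[Q]=b[Q]\in S$. The second claim follows from the first by exchanging $a$ and $x$. ∎

For linear equations, where $\varphi(x,a,b)=x-a+b$, the lemma says that a correction $b-a$ that worked for $a$ also works for $x$.

### 2.2 Preparing the constraints

View each relation as a table. If a scope repeats a variable, delete the rows that give this variable different values, and then delete the repeated columns. All arities are now at most $n$. If some table is empty, report that there is no solution.

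Otherwise, replace each constraint $(Q,S)$ of arity $k$ by its projections onto the first $1,2,\dots,k$ columns, in this order. These steps keep the relations closed and do not change the solutions.

Call the resulting list $(Q_1,S_1),\dots,(Q_M,S_M)$, and let $s_j\ge1$ be the number of rows in the table from which $S_j$ was projected. Let $R_j\subseteq D^n$ be the set of tuples satisfying the first $j$ constraints. Each $R_j$ is closed, $D^n=R_0\supseteq R_1\supseteq\dots\supseteq R_M$, and $R_M$ is the set of solutions. Moreover,
$$M\le\sum_{j=1}^M s_j\le\|\mathcal I\|
\qquad\text{and}\qquad
\bigl|\{x[Q_j]:x\in R_{j-1}\}\bigr|\le d\,s_j. \tag{1}$$
The first bound holds because a table with $k$ columns and $s$ rows contributes $ks$ to the sum. The second is clear if $Q_j$ has length one. Otherwise $Q_j$ is $Q_{j-1}$ followed by one more variable, and $x[Q_{j-1}]$ lies in $S_{j-1}$, which has at most $s_j$ elements.

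### 2.3 The algorithm

There are two procedures. Each returns $\bot$ if the requested tuple does not exist.

- $\mathrm{Assign}(j,l,c,x)$ takes $0\le j\le M$, $1\le l\le n$, $c\in D$ and $x\in R_j$. It returns a tuple of $R_j$ that begins with $(x_1,\dots,x_{l-1},c)$.
- $\mathrm{Repair}(j,l,x)$ takes $1\le j\le M$, $0\le l\le n$ and $x\in R_{j-1}$. It returns a tuple of $R_j$ that begins with $(x_1,\dots,x_l)$.

In the code, $\mathrm{Repair}(j,l,\bot)$ simply means $\bot$.

```
Assign(j, l, c, x):
    if j = 0, return x with its l-th entry replaced by c
    return Repair(j, l, Assign(j-1, l, c, x))

Repair(j, l, x):
    if x satisfies (Q_j, S_j), return x
    if l < n, for each c in D:
        y := Repair(j, l+1, Assign(j-1, l+1, c, x))
        if y ≠ ⊥, return y
    return ⊥

Main:
    x := any tuple of D^n
    for j = 1, ..., M:  x := Repair(j, 0, x)
    return x
```

Each procedure has its own cache, which is initially empty and is never cleared. The *key* of a call is
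$$(j,l,c,x_l)\ \text{ for }\mathrm{Assign}(j,l,c,x),
\qquad
(j,l,x[Q_j])\ \text{ for }\mathrm{Repair}(j,l,x).$$
Every call, including every recursive call, obeys the following rule.

> **Cache rule.** If the key is not in the cache, run the code above, store the pair $(x,\text{result})$ under the key, and return the result. If the key already holds a pair $(a,b)$, skip the code and return $\varphi(x,a,b)$, or $\bot$ if $b=\bot$.

### 2.4 Correctness

Give $\mathrm{Repair}(j,l,x)$ the rank $(j,n-l)$ and $\mathrm{Assign}(j,l,c,x)$ the rank $(j,n+1)$. Each recursive call has lexicographically smaller rank than its caller, so the algorithm terminates. The key determines the rank, so no call is nested inside another with the same key. Hence **the code is run at most once per key**.

We show, by induction along the execution, that every call receives arguments and returns a result as specified in Section 2.3.

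*Calls that run the code.* For $x\in R_{j-1}$, consider the expression
$$\mathrm{Repair}(j,l,\mathrm{Assign}(j-1,l,c,x)),$$
and put $p=(x_1,\dots,x_{l-1},c)$. If the inner call returns $\bot$, then no tuple of $R_{j-1}$ begins with $p$, so no tuple of $R_j$ does. Otherwise it returns a tuple of $R_{j-1}$ beginning with $p$. This is a valid argument for the outer call, which then asks for a tuple of $R_j$ beginning with $p$. So the expression yields such a tuple if one exists, and $\bot$ otherwise.

Since $R_j\subseteq R_{j-1}$, this proves that Assign is correct for $j\ge1$. The case $j=0$ is immediate.

In Repair, if $x$ satisfies $(Q_j,S_j)$, then $x\in R_j$ is a correct result. If it does not and $l=n$, there is no other candidate. If it does not and $l<n$, the loop tries every value of coordinate $l+1$, so it succeeds exactly when the requested tuple exists.

*Calls answered from the cache.* The requested tuples are exactly the answers for $x$ in the sense of Section 2.1, with these parameters:

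| Call | $R$ | $h$ | $(Q,S)$ |
|---|---|---|---|
| $\mathrm{Assign}(j,l,c,x)$ | $R_j$ | $l-1$ | $((l),\{c\})$ |
| $\mathrm{Repair}(j,l,x)$ | $R_{j-1}$ | $l$ | $(Q_j,S_j)$ |

The stored pair $(a,b)$ comes from an earlier, correct call with the same key. That call had the same parameters, and $a\in R$ and $a[Q]=x[Q]$. By Lemma 2, the cache rule returns a correct result.

*The main loop.* It starts with $x\in R_0$. After round $j$, either $x\in R_j$, or $x=\bot$ and $R_j$ is empty. So it returns a solution if there is one, and $\bot$ otherwise.

### 2.5 Running time

Only calls that run the code make further calls, and there is at most one of these per key. For each $j$:

- Assign has at most $nd^2$ keys, and its code makes at most $2$ calls.
- Repair has at most $(n+1)ds_j$ keys by (1), and its code makes at most $2d$ calls.

Including the main loop, the total number of calls is therefore at most
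$$M+2nd^2(M+1)+2(n+1)d^2\sum_{j=1}^M s_j=O(d^2n\|\mathcal I\|).$$

Store the cache of Assign in an array of size $(M+1)nd^2$. Store each $S_j$, and the cache of Repair for each pair $(j,l)$, in a trie with $d$ child pointers per node. The words in these tries have length at most $n$, so a lookup takes time $O(n)$ and an insertion takes time $O(dn)$.

There are $O(dn\|\mathcal I\|)$ trie insertions, which take time $O(d^2n^2\|\mathcal I\|)$ in total. The remaining work is $O(n)$ per call, since it consists of a constant number of lookups and coordinatewise operations on $n$-tuples. The preparation in Section 2.2 takes time $O(n\|\mathcal I\|)$. The total is $O(d^2n^2\|\mathcal I\|)$, which proves Theorem 1. ∎

## Appendix. Recovering a compact representation

A triple $(l,e,c)\in[n]\times D\times D$ is a *fork* of $R\subseteq D^n$ if some $u,v\in R$ agree on the first $l-1$ coordinates and have $u_l=e$ and $v_l=c$. A *compact representation* of $R$ lists one such pair for every fork.

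The successful entries in the cache of Assign are pairs of this kind. They are created only on demand, and Section 2 never needs them to cover all forks. If a full representation is wanted, the same procedures produce it, still within the time bound of [8].

**Proposition 3.** *A compact representation of the set of solutions can be computed in time $O(d^3n^2\|\mathcal I\|)$.*

*Proof.* Run the algorithm and keep the caches. If there is no solution, output the empty list. Otherwise let $w$ be a solution.

For each $(l,e)\in[n]\times D$, temporarily add $((l),\{e\})$ as constraint $M+1$, with an empty cache for this index. Compute $u=\mathrm{Repair}(M+1,0,w)$. If $u=\bot$, then no solution has value $e$ at $l$, so there is no fork $(l,e,c)$. Otherwise compute $v=\mathrm{Assign}(M,l,c,u)$ for each $c\in D$. By Lemma 2, $v\ne\bot$ exactly when $(l,e,c)$ is a fork of $R_M$, and in that case we output $(u,v)$.

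The count in Section 2.5 already covers all possible keys with $j\le M$. Each of the $nd$ pairs $(l,e)$ adds at most $(n+1)d$ keys, hence $O(d^2n)$ calls and $O(d^2n^2)$ time. The extra time is $O(d^3n^3)$, and $n\le\|\mathcal I\|$. ∎
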